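\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The minimax rate of covariance estimation with four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, how accurately a covariance matrix can be estimated in operator norm when only four moments exist. For $m$ observations in $\R^d$ and confidence $1-\delta$, Minsker and Wei gave an error bound of order $\sigma_0\sqrt{\log(d/\delta)/m}$, where $\sigma_0^2$ is the matrix variance. We construct an estimator with error of order
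\[
\frac{\sigma_0}{\sqrt m}+\nu_0\sqrt{\frac{\log((d\wedge m)/\delta)}{m}},
\]
where $\nu_0^2\le\sigma_0^2$ is the largest fourth moment of a one-dimensional marginal, and we prove a matching lower bound. There is no condition on the kurtosis or the sample size. The mean, $\sigma_0$ and $\nu_0$ are unknown, and adversarial corruption is tolerated at the optimal rate. The proof uses a sharpened form of Rudelson's inequality. The estimator is not computationally efficient.
\end{abstract}

\section{Introduction}

Procedures such as Principal Component Analysis start from an estimate of the covariance matrix, and their accuracy is governed by its error in operator norm. For heavy-tailed data the sample covariance is unreliable, and many robust substitutes have been proposed.

Their guarantees are mostly of two kinds. Those based on matrix concentration hold for all distributions with four moments, but multiply the whole error by a logarithmic factor. Those free of this factor assume that all marginals have bounded kurtosis. That assumption excludes, for example, mixtures of many components lying in different subspaces.

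We prove a single bound that contains both kinds and is minimax optimal. It shows that the logarithm is needed only in front of a one-dimensional variance.

\subsection{Notation and organization of the paper}

We write $|x|$ for the Euclidean norm, $\#T$ for cardinality, and $\|A\|$, $\|A\|_{\mathrm F}$, $\|A\|_1$ for the operator, Frobenius and nuclear norms. For a real random variable, $\|\cdot\|_p$ with $p\ge2$ is the $L^p$ norm. For symmetric matrices and a scalar $t$, $A\preceq B+t$ means that $B+tI-A$ is nonnegative definite. The letter $v$ always denotes a unit vector. The letters $c,C$ denote positive absolute constants that may change from line to line, while $k_0,K_0,C_1$ are fixed absolute constants.

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:main} states the results and Section~\ref{sec:app} gives applications. The proofs are in Section~\ref{sec:proofs}, with the technical parts in the supplement (Section~\ref{sec:supp}).

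\subsection{Problem formulation and overview of the existing work}\label{sec:lit}

Let $X\in\R^d$ have mean $\mu_0$, covariance $\Sigma_0$ and a finite fourth moment. Put $Z=X-\mu_0$ and
\[
\sigma_0^2=\big\|\E|Z|^2ZZ^T\big\|,\qquad \nu_0^2=\sup_{v}\E\ip Zv^4 .
\]
We call these the matrix variance and the weak variance. They satisfy $\|\Sigma_0\|\le\nu_0\le\sigma_0\le\sqrt d\,\nu_0$. Let $X_1,\dots,X_m$ be i.i.d.\ copies of $X$. We observe $\wt X_1,\dots,\wt X_m$, obtained by changing at most $\eps m$ of them in an arbitrary way that may depend on the sample. The case $\eps=0$ is the usual one.

Building on \cite{M18}, Minsker and Wei \cite{MW17} state the bound $18\sigma_0\sqrt{\beta/m}$ with probability $1-5d\log_2(2\sigma_{\max}/\sigma_{\min})e^{-\beta}$. They require $\eps=0$, known bounds $\sigma_{\min}\le\sigma_0\le\sigma_{\max}$, and $m\ge C\beta\sigma_0^2/\|\Sigma_0\|^2$. See \cite{MW20} for a version based on U-statistics. For centered data and known parameters, Catoni and Giulini \cite[Section 4]{CG} obtain the error
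\begin{equation}\label{eq:CG}
\frac C{\sqrt m}\Big(\sigma_0+\big(\nu_0^2\,\E|Z|^4\big)^{1/4}+\nu_0\sqrt{\log(1/\delta)}\Big).
\end{equation}

A second line of work assumes that
\begin{equation}\label{eq:kurt}
\big(\E\ip Zv^4\big)^{1/2}\le R\,\E\ip Zv^2\quad\text{for all }v .
\end{equation}
Let $\mathbf r=\tr\Sigma_0/\|\Sigma_0\|$. Mendelson and Zhivotovskiy \cite{MZ} came within a factor $\sqrt{\log\mathbf r}$ of the Gaussian rate. Abdalla and Zhivotovskiy \cite{AZ} and Oliveira and Rico \cite{OR} removed this factor and proved the bound
\begin{equation}\label{eq:AZ}
CR\|\Sigma_0\|\Big(\sqrt{(\mathbf r+\log(1/\delta))/m}+\sqrt\eps\Big).
\end{equation}
An extension to tensors appears in \cite{ORT}. To our knowledge, the optimal rate without \eqref{eq:kurt} was not known.

\section{Main results}\label{sec:main}

A heavy-tailed sample tends to contain small groups of long, aligned vectors, and these inflate the sample covariance. We therefore consider weightings of the sample in which no small group has a large effect. Among these, we select one whose scatter matrix is nearly the largest.

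Fix $\beta\ge1$ and let $k=\lceil\max(k_0,\beta,\eps m)\rceil$. For $w\in[0,1]^m$ let $\bar X_w=\sum w_i\wt X_i/\sum w_i$, and define
\begin{align*}
\wh S(w)&=\sum_iw_i(\wt X_i-\bar X_w)(\wt X_i-\bar X_w)^T,\\
\wh\kappa(w)&=\max\Big\{\Big\|\sum_iu_i(\wt X_i-\bar X_w)(\wt X_i-\bar X_w)^T\Big\|:\ 0\le u\le w,\ \sum_iu_i\le k\Big\}.
\end{align*}
Both are set to zero at $w=0$, and both are continuous. Let $\wh w$ be a measurable minimizer over $[0,1]^m$ of
\begin{equation}\label{eq:est}
\Psi(w)=2C_1\wh\kappa(w)+\max_{w'\in[0,1]^m}\Big[\lambda_{\max}\big(\wh S(w')-\wh S(w)\big)-C_1\wh\kappa(w')\Big],
\end{equation}
and set $\wh\Sigma=\wh S(\wh w)/m$. This penalized comparison is in the spirit of Goldenshluger and Lepski \cite{GL}. The estimator depends only on the data, $\beta$ and $\eps$.

\subsection{Robust covariance estimation}

\begin{theorem}\label{th:main}
Let $\sigma>0$ satisfy $\sigma\ge\sigma_0$, and put $\bar r=1\vee(m\wedge\E|Z|^4/\sigma^2)$. With probability at least $1-\bar re^{-\beta}$,
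\begin{equation}\label{eq:main}
\|\wh\Sigma-\Sigma_0\|\le C\Big(\frac\sigma{\sqrt m}+\nu_0\sqrt{\frac\beta m}+\nu_0\sqrt\eps\Big).
\end{equation}
\end{theorem}

Since $\E|Z|^4\le d\sigma_0^2$, we have $\bar r\le d\wedge m$. Hence $\beta=\log((d\wedge m)/\delta)$ always gives confidence $1-\delta$. Compared with \cite{MW17}, the factor $\sqrt\beta$ has moved from $\sigma_0$ to $\nu_0$, and all side conditions are gone. Compared with \eqref{eq:CG}, the middle term, which is at least $\nu_0\bar r^{1/4}$ when $\sigma=\sigma_0$, has become $\nu_0\sqrt{\log\bar r}$.

The rate cannot be improved for any values of the parameters.

\begin{theorem}\label{th:lower}
Let $0<\nu\le\sigma\le\sqrt d\,\nu$, $0<\delta\le1/4$ and $0\le\eps\le1$. For every estimator there are a distribution with $\sigma_0\le\sigma$ and $\nu_0\le\nu$, and a corruption rule, under which the error is at least
\[
c\,\min\Big\{\nu,\ \frac\sigma{\sqrt m}+\nu\sqrt{\frac{\log((d\wedge m)/\delta)}m}+\nu\sqrt\eps\Big\}
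\]
with probability at least $\delta$.
\end{theorem}

The zero estimator has error at most $\nu$, so the two theorems determine the minimax rate.

\begin{remark}\label{rem:gauss}
One might hope for the Gaussian benchmark discussed in \cite{MZ}. At constant confidence it is $\E\|G_\infty\|/\sqrt m$, where $G_\infty$ is the centered Gaussian matrix with the covariance of $ZZ^T$. We show in Section~\ref{sec:lowerproof} that no estimator attains it for all distributions. For a related failure in mean estimation, see \cite{ACHLZ}.
\end{remark}

\begin{remark}
The argument in \cite{MW17} uses the inequality $\tr(\Sigma_0)\|\Sigma_0\|\le\sigma_0^2$, which fails in general. Take $Z=\pm e_0$ with probability $1/2$, and otherwise $Z=\pm\ell e_a$ with $a$ uniform in $\{1,\dots,\ell^4\}$. Then $\sigma_0^2=1/2$, while $\tr(\Sigma_0)\|\Sigma_0\|\ge\ell^2/4$. Removing the mean by pairwise differences would add a multiple of $\tr(\Sigma_0)\|\Sigma_0\|$ to the matrix variance. This is why we center at a weighted mean.
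\end{remark}

One ingredient of the proof is of independent interest.

\begin{theorem}\label{th:rad}
Let $y_1,\dots,y_N\in\R^d$, let $\xi_i$ be independent random signs, and let $p\ge1$ be an integer. Put
\[
s^2=\Big\|\sum_i|y_i|^2y_iy_i^T\Big\|,\qquad
\omega_p=\sup\Big\{\sum_ib_i\ip{y_i}v^2:\ |v|=1,\ 0\le b_i\le1,\ \sum_ib_i^2\le p\Big\}.
\]
Then
\[
\E\tr\Big(\sum_i\xi_iy_iy_i^T\Big)^{2p}\le\Big(\sum_i|y_i|^4\Big)\big[20(s+\omega_p)^2\big]^{p-1}.
\]
In particular, $\E\|\sum_i\xi_iy_iy_i^T\|\le C\big(s+s_*\sqrt{\log 2d}\,\big)$, where $s_*^2=\sup_v\sum_i\ip{y_i}v^4$.
\end{theorem}

The noncommutative Khintchine inequality, which underlies Rudelson's bound \cite{Rud}, gives $Cs\sqrt{\log 2d}$ here. For general matrix coefficients, the analogous improvement with the weak variance is false \cite{BBvH}. The closest result is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. It treats general Gaussian series, with a parameter that is at least $s_*$ in place of $s_*$. Like them, we split multiplication by the random matrix into parts that raise and lower the degree of a polynomial. The additional step here is a weighted Cauchy--Schwarz inequality whose weights come from a regularized version of Tyler's M-estimator \cite{Ty}.

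\subsection{Bounds in terms of intrinsic dimension}

Under \eqref{eq:kurt} we have $\nu_0\le R\|\Sigma_0\|$ and $\E|Z|^4\le R^2(\tr\Sigma_0)^2$. Since $\sigma_0^2\le\nu_0(\E|Z|^4)^{1/2}$, we may take $\sigma^2=R^2\|\Sigma_0\|\tr\Sigma_0$, and then $\bar r\le\mathbf r$.

\begin{corollary}
Assume \eqref{eq:kurt}, let $\delta\le1/4$, and take $\beta=\log(\mathbf r/\delta)$. Then $\|\wh\Sigma-\Sigma_0\|$ is bounded by \eqref{eq:AZ} with probability at least $1-\delta$.
\end{corollary}

Theorem~\ref{th:main} can be stronger than all the bounds of Section~\ref{sec:lit} at once. Let $Z$ be standard Gaussian on one of $D$ orthogonal subspaces of dimension $r=\lceil\log D\rceil$, chosen uniformly. Then $\sigma_0^2=(r+2)/D$ and $\nu_0^2=3/D$. At constant confidence, $\sqrt m$ times our bound is of order $\sqrt{r/D}$. The corresponding orders are $r/\sqrt D$ for \cite{MW17}, $\sqrt r/D^{1/4}$ for \eqref{eq:CG}, and $\sqrt r$ for \eqref{eq:AZ}.

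Some limitations remain. Unlike the estimator of \cite{MW17}, ours has no known efficient implementation, and we do not compute the constants $k_0$ and $C_1$ that enter it. To benefit from $\bar r\ll d\wedge m$ when choosing $\beta$, one needs a bound on $\log\bar r$. Finally, $\nu_0$ is an uncentered moment, whereas \cite{MZ} uses a centered weak variance, which can be smaller.

\section{Applications: PCA and low-rank covariance estimation}\label{sec:app}

Let $\mathcal E$ be the right-hand side of \eqref{eq:main}. Let $\Pi_j$ and $\wh\Pi_j$ be the projectors onto the top $j$ eigenvectors of $\Sigma_0$ and $\wh\Sigma$, and let $g_j=\lambda_j(\Sigma_0)-\lambda_{j+1}(\Sigma_0)$. As in \cite{Lou,MW17}, let $\wh\Sigma^\tau$ minimize $\|A-\wh\Sigma\|_{\mathrm F}^2+\tau\|A\|_1$.

\begin{corollary}
On the event \eqref{eq:main}, $\|\wh\Pi_j-\Pi_j\|\le2\mathcal E/g_j$ whenever $g_j>0$. On the same event, for every $\tau\ge2\mathcal E$,
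\[
\|\wh\Sigma^\tau-\Sigma_0\|_{\mathrm F}^2\le2\tau^2\operatorname{rank}\Sigma_0 .
\]
\end{corollary}

\begin{proof}
The first bound is trivial if $g_j\le2\mathcal E$. Otherwise the Davis--Kahan theorem \cite{DK} gives the bound $\mathcal E/(g_j-\mathcal E)$. The matrix $\wh\Sigma^\tau$ is obtained by replacing each eigenvalue $\lambda$ of $\wh\Sigma$ by $(\lambda-\tau/2)_+$. By Weyl's inequality its rank is at most $\operatorname{rank}\Sigma_0$, and $\|\wh\Sigma^\tau-\Sigma_0\|\le\tau$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}

We may assume $\bar r\le e^k$, since otherwise there is nothing to prove. Put $L=\sqrt m(\sigma+\nu_0\sqrt k)$. Then
\begin{equation}\label{eq:L}
m\sigma_0^2\le L^2,\qquad m\nu_0^2\le L^2/k,\qquad m\E\min(|Z|^4,L^2)\le e^kL^2 .
\end{equation}

\begin{lemma}\label{lem:key}
With probability at least $1-e^{-k}$, the following hold for every corruption of at most $k$ observations.
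\begin{enumerate}
\item[(i)] $\wh S(w)\preceq m\Sigma_0+C_1(L+\wh\kappa(w))$ for all $w\in[0,1]^m$.
\item[(ii)] Some $w^*\in[0,1]^m$ satisfies $\wh\kappa(w^*)\le C_1L$ and $\wh S(w^*)\succeq m\Sigma_0-C_1L$.
\end{enumerate}
\end{lemma}

On this event $\Psi(\wh w)\le\Psi(w^*)\le CL$. Taking $w'=w^*$ in the definition of $\Psi(\wh w)$ gives
\[
2C_1\wh\kappa(\wh w)+\lambda_{\max}\big(m\Sigma_0-\wh S(\wh w)\big)\le CL .
\]
By (i), the second term is at least $-C_1(L+\wh\kappa(\wh w))$. Hence $\wh\kappa(\wh w)\le CL$, and $\wh S(\wh w)\succeq m\Sigma_0-CL$. The matching upper bound follows from (i). Dividing by $m$ proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:key}}

We reduce the lemma to a statement about bounded vectors. Let $Y_1,\dots,Y_n$ be i.i.d.\ copies of a vector $Y$, not necessarily centered, such that
\begin{equation}\label{eq:Y}
|Y|\le1,\qquad \big\|n\E|Y|^2YY^T\big\|\le1,\qquad \sup_vn\E\ip Yv^4\le\frac1k,\qquad n\E|Y|^4\le e^k .
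\end{equation}
For $w\in[0,1]^n$ let $S(w)=\sum w_iY_iY_i^T$. We identify index sets with their indicator vectors. Call $w$ \emph{tame} if $\|\sum_{i\in T}w_iY_iY_i^T\|\le K_0$ whenever $\#T\le k$. The constant $K_0\ge1$ is fixed in Section~\ref{sec:cores}. Define
\[
f_v(y)=|y|^2\ip yv^2+\min\big(\ip yv^2,\ k\ip yv^4\big),\qquad
V=\sup_{w\text{ tame}}\ \sup_v\sum_iw_if_v(Y_i).
\]

\begin{proposition}\label{prop:bdd}
Assume \eqref{eq:Y} and $k\ge k_0$. With probability at least $1-e^{-2k}$, we have $V\le C$, every tame $w$ satisfies $S(w)\preceq n\E YY^T+C$, and some tame set $I$ satisfies $S(I)\succeq n\E YY^T-C$.
\end{proposition}

Write $Z_i=X_i-\mu_0$ and $\wt Z_i=\wt X_i-\mu_0$.

\paragraph{Step 1: all scales at once.}
We claim that the following holds outside an event of probability $(6k+3)e^{-2k}$. If $\lambda\ge L$ and $w\in[0,1]^m$ satisfy $\max_{\#T\le k}\|\sum_Tw_iZ_iZ_i^T\|\le\lambda$, then
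\begin{equation}\label{eq:step1}
\sum_iw_iZ_iZ_i^T\preceq m\Sigma_0+C\lambda,\qquad
\sup_v\sum_iw_i\one\Big\{\ip{Z_i}v^2\ge\frac\lambda{10k}\Big\}\le Ck .
\end{equation}
It suffices to prove this for $\lambda=2^jL$, $j=0,1,\dots$, with $20k$ in place of $10k$. Put $\chi_i=\min(1,\lambda/|Z_i|^2)$. Taking $T=\{i\}$ shows that $w_i\le\chi_i$.

Let $j\le6k$. By \eqref{eq:L}, the vectors $Y_i=\sqrt{\chi_i/\lambda}\,Z_i$ satisfy \eqref{eq:Y} with $n=m$, and the weights $w_i/\chi_i$ are tame for them. Proposition~\ref{prop:bdd} gives the first inequality. Suppose that $\ip{Z_i}v^2\ge\lambda/(20k)$. If $\chi_i=1$, the second term of $f_v(Y_i)$ is at least $1/(400k)$. If $\chi_i<1$, then $|Y_i|=1$ and the first term is at least $\chi_i/(20k)$. In both cases $f_v(Y_i)/\chi_i\ge1/(400k)$, so the second inequality follows from $V\le C$.

Let $j>6k$, so that $\lambda\ge e^{4k}L$, and let $B=\{i:|Z_i|^2>L\}$. By \eqref{eq:L}, $\E\#B\le e^k$ and $m\E ZZ^T\one\{|Z|^2>L\}\preceq L$. Therefore
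\[
\E\Big\|\sum_{i\notin B}Z_iZ_i^T-\E\sum_{i\notin B}Z_iZ_i^T\Big\|_{\mathrm F}^2\le e^kL^2,\qquad
\E\sum_{\substack{i,l\in B\\ i\ne l}}\chi_i\chi_l\ip{Z_i}{Z_l}^2\le e^k\lambda L .
\]
By Markov's inequality, outside an event of probability $2e^{-3k}$, both random quantities are at most $\lambda^2$ for all $j>6k$. Then $\sum_{i\notin B}Z_iZ_i^T\preceq m\Sigma_0+\lambda$. Passing to the Gram matrix also gives $\|\sum_{i\in B}\chi_iZ_iZ_i^T\|\le2\lambda$. Both inequalities in \eqref{eq:step1} follow, because $\lambda/(20k)>L$ and so only indices in $B$ contribute to the second.

\paragraph{Step 2: proof of (i).}
Let $w\ne0$, $b=\bar X_w-\mu_0$ and $\lambda=L+2\wh\kappa(w)+2k|b|^2$. For $\#T\le k$ we have $\|\sum_Tw_i\wt Z_i\wt Z_i^T\|\le\lambda$. In particular, the corrupted indices contribute at most $\lambda$. Applying \eqref{eq:step1} to the remaining weights gives
\[
\wh S(w)\preceq\sum_iw_i\wt Z_i\wt Z_i^T\preceq m\Sigma_0+C\lambda .
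\]
This proves (i) if $k|b|^2\le4(L+\wh\kappa(w))$.

Otherwise $\lambda\le\frac52k|b|^2$. Take $v=b/|b|$. Since $\wh\kappa(w)<k|b|^2/4$, the indices with $|\ip{\wt Z_i-b}v|>|b|/2$ have total weight less than $k$. Every other uncorrupted index has $\ip{Z_i}v^2\ge|b|^2/4\ge\lambda/(10k)$. By \eqref{eq:step1}, $\sum w_i\le Ck$. Taking $u$ proportional to $w$ in the definition of $\wh\kappa$ now gives $\|\wh S(w)\|\le C\wh\kappa(w)$, and (i) holds again.

\paragraph{Step 3: proof of (ii).}
Now let $\chi=\min(1,L/|Z|^2)$ and $n_0=m\E\chi$. We have $1-\chi\le|Z|^2/L$, $1-\chi\le|Z|\sqrt{\chi/L}$ and $\E\chi Z=-\E(1-\chi)Z$. Together with \eqref{eq:L} and Cauchy--Schwarz, these give
\begin{equation}\label{eq:chi}
m\E\chi ZZ^T\succeq m\Sigma_0-L,\qquad |m\E\chi Z|^2\le Ln_0,\qquad \|m\E\chi ZZ^T\|\le L\sqrt{n_0/k}.
\end{equation}
Let $A\ge2$ be a large absolute constant. If $n_0\le A^2k$, then $m\|\Sigma_0\|\le(1+A)L$ and $w^*=0$ works. Otherwise put
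\[
\alpha^2=AL/n_0,\qquad L'=4\sqrt A\,L,\qquad Y=\sqrt{\chi/L'}\,(Z,\alpha)\in\R^{d+1}.
\]
Then $\chi|Z|^2\le L$, $\alpha^2\le L$ and $\alpha^4n_0\le L^2/k$. Hence $|Y|\le1$, and
\begin{align*}
m\E\chi^2(|Z|^2+\alpha^2)(\ip Zv^2+\alpha^2)&\le(2+2A)L^2,\\
m\E\chi^2(\ip Zv^2+\alpha^2)^2&\le4L^2/k,\\
m\E\chi^2(|Z|^2+\alpha^2)^2&\le4e^kL^2 .
\end{align*}
So \eqref{eq:Y} holds with $n=m$. Take the tame set $I$ of Proposition~\ref{prop:bdd} and delete the corrupted indices from it, which changes $S(I)$ by at most $K_0$. Let $w_i^*=\chi_i\one\{i\in I\}$. Then
\[
\Big\|\sum_iw_i^*(Z_i,\alpha)(Z_i,\alpha)^T-m\E\chi(Z,\alpha)(Z,\alpha)^T\Big\|\le C'\sqrt A\,L,
\]
where $C'$ does not depend on $A$. Choose $A\ge4C'^2$. The corner entry gives $\sum w_i^*\ge n_0/2\ge k$. The last column and \eqref{eq:chi} give $|\sum w_i^*Z_i|\le(1+C')\sqrt{Ln_0}$. Thus $b=\bar X_{w^*}-\mu_0$ satisfies $k|b|^2\le(\sum w_i^*)|b|^2\le CL$, and
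\[
\wh S(w^*)=\sum_iw_i^*Z_iZ_i^T-\Big(\sum_iw_i^*\Big)bb^T\succeq m\Sigma_0-CL .
\]

To bound $\wh\kappa(w^*)$, it remains to bound $\|\sum u_iZ_iZ_i^T\|$ for $0\le u\le w^*$ with $\sum u_i\le k$. On the indices with $\chi_i=1$, the vector $u$ is a convex combination of subsets of $I$ of size at most $k$. These indices therefore contribute at most $K_0L'$. The other indices have $|Y_i|^2\ge L/L'$, so they contribute at most $(L'^2/L)V\le CL$.

The total failure probability is at most $(6k+4)e^{-2k}\le e^{-k}$. \qed

\subsection{Proof of Proposition \ref{prop:bdd}}

Norms of small subsamples are a familiar obstacle in the study of heavy-tailed sample covariances; see \cite{Tik,AZ}. The next lemma shows that the groups responsible for them are rare and almost orthogonal to one another.

\begin{lemma}\label{lem:cores}
There is a rule, depending only on $k\ge k_0$, that declares certain finite families of vectors to be \emph{cores}. For $2n$ i.i.d.\ copies of a vector satisfying \eqref{eq:Y}, it has the following properties.
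\begin{enumerate}
\item[(a)] A set of indices that contains no core is tame.
\item[(b)] There is a random variable $\Delta$ with $\|\Delta\|_{2k}\le C$ such that $\|S(w)\|\le\Delta$ for every tame $w$ supported on a union of pairwise disjoint cores.
\item[(c)] The set $U$ of indices that belong to some core satisfies $\E S(U)\preceq1$.
\end{enumerate}
\end{lemma}

Start with $2n$ independent copies $Y_i^+,Y_i^-$, $i\le n$. Delete a maximal family of disjoint cores, chosen by a fixed rule. The remaining set $\mathcal R$ is tame by (a). Only then draw independent signs $\xi_i$, and put $Y_i=Y_i^{\xi_i}$ and $Y_i'=Y_i^{-\xi_i}$. These are two independent samples. Let $\mathcal A$ and $\mathcal A'$ be their index sets, and let $\E'$ denote expectation conditional on $Y_1,\dots,Y_n$. We have
\[
M:=S(\mathcal R\cap\mathcal A)-S(\mathcal R\cap\mathcal A')=M_+-M_-,\qquad
M_\pm=\sum_{i:\,(i,\pm)\in\mathcal R}\xi_iY_i^\pm(Y_i^\pm)^T .
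\]

\paragraph{Bounding $M$ by $V$.}
Let $V_{\mathcal R}=\sup_v\sum_{\mathcal R}f_v$. Then $V_{\mathcal R}\le V+V'$, where $V'$ is the analogue of $V$ for the second sample. We apply Theorem~\ref{th:rad} to $M_\pm$ with $p=k$, conditionally on the $2n$ vectors.

Clearly $s^2\le V_{\mathcal R}$. Fix $v$, and let $t$ range over the values $\ip yv^2$ for the vectors $y$ in $\mathcal R$. The $k$ largest values sum to at most $K_0$. The others are at most $K_0/k$, so they satisfy $kt^2\le K_0\min(t,kt^2)$. Hence $\omega_k\le K_0+\sqrt{K_0V_{\mathcal R}}$.

Let $Q=\sum_{i,\pm}|Y_i^\pm|^4$, so that $\|Q\|_2\le Ce^k$ by \eqref{eq:Y}. Theorem~\ref{th:rad} gives $\E\|M_\pm\|^{2k}\le\E\,Q\,[C(1+V_{\mathcal R})]^k$. By Cauchy--Schwarz,
\begin{equation}\label{eq:MV}
\big\|\,\|M_\pm\|\,\big\|_{2k}\le C\sqrt{1+\|V\|_{2k}} .
\end{equation}

\paragraph{Bounding $V$ by $M$.}
Let $w$ be tame on $\mathcal A$. Since $f_v(y)\le2\ip yv^2$, property (b) gives
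\[
\sum_iw_if_v(Y_i)\le\sum_{\mathcal R\cap\mathcal A}f_v+2\Delta\le\sum_if_v(Y_i')+F+2\Delta,\qquad
F:=\sup_v\Big|\sum_{\mathcal R\cap\mathcal A}f_v-\sum_{\mathcal R\cap\mathcal A'}f_v\Big| .
\]
As $n\E f_v(Y)\le2$, applying $\E'$ yields $V\le2+\E'(F+2\Delta)$.

For fixed $y$, the value $f_v(y)$ is a $3$-Lipschitz function of $\ip yv^2$ that vanishes at zero. The contraction principle \cite[Theorem 4.12]{LT} therefore gives $\|F\|_{2k}\le6\sum_\pm\|\,\|M_\pm\|\,\|_{2k}$. With \eqref{eq:MV}, we obtain
\[
\|V\|_{2k}\le C+C\sqrt{1+\|V\|_{2k}} .
\]
Since $V\le2n$ is bounded, it follows that $\|V\|_{2k}\le C$. By \eqref{eq:MV}, the variable $W=\E'(\|M\|+2\Delta)$ also satisfies $\|W\|_{2k}\le C$.

\paragraph{Conclusion.}
For tame $w$ on $\mathcal A$, property (b) gives
\[
S(w)\preceq S(\mathcal R\cap\mathcal A)+\Delta\preceq S(\mathcal A')+\|M\|+\Delta .
\]
Applying $\E'$, we get $S(w)\preceq n\E YY^T+W$.

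Obtain $I$ from the first sample alone by deleting a maximal family of disjoint cores, and obtain $I'$ likewise from the second. The sets $(\mathcal R\cap\mathcal A)\setminus I$ and $I'\setminus\mathcal R$ are tame, and each is covered by disjoint cores. By (b),
\[
S(I)\succeq S(\mathcal R\cap\mathcal A)-\Delta\succeq S(\mathcal R\cap\mathcal A')-\|M\|-\Delta\succeq S(I')-\|M\|-2\Delta .
\]
Applying $\E'$ and (c), we get $S(I)\succeq n\E YY^T-1-W$. Markov's inequality for $(V+W)^{2k}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{th:lower} and Remark \ref{rem:gauss}}\label{sec:lowerproof}

It suffices to treat each term separately. We use Fano's inequality in the following form. If $D\ge8$ and $m\,\mathrm{KL}(P_a\|P_0)\le\frac18\log D$ for $a=1,\dots,D$, then every test based on $m$ observations errs with probability at least $1/2$ under some $P_a$, $a\ge1$. Below, ``$\pm x$ with probability $q$'' means that each sign has probability $q/2$, and all unassigned mass is placed at $0$.

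\emph{The terms in $\delta$ and $\eps$.} Compare $X=0$ with $X=\pm\ell e_1$ with probability $q$, where $q\ell^4=\nu^2$. Both laws are in the class, and their covariances differ by $\nu\sqrt q$. If $q=\min\{1/2,\log(1/\delta)/(2m)\}$, the second law produces the all-zero sample with probability at least $\delta$. If $q=\eps/2$, the adversary can produce that sample with probability at least $1/2$. On it, the estimator is at distance at least $\nu\sqrt q/2$ from one of the two covariances.

\emph{The term in $d\wedge m$.} Let $D=\lfloor d\wedge\sqrt m\rfloor$. If $D<8$, the previous case suffices. Otherwise let $q=\log D/(16m)$ and $q\ell^4=\nu^2$. Under $P_0$, let $X=\pm\ell e_a$ with probability $q$ for each $a\le D$. Obtain $P_a$ by moving the mass of $\pm\ell e_a$ to $0$. Then $\sigma_0=\nu_0=\nu$ and $\mathrm{KL}(P_a\|P_0)\le2q$, while the covariances are $\nu\sqrt q$-separated. Fano's inequality applies.

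\emph{The term in $\sigma$.} Let $r=\lfloor\sigma^2/\nu^2\rfloor\le d$. If $r\le C$, the first case suffices. Otherwise choose $e^{cr}$ unit vectors $u\in\R^r$ whose pairwise inner products are at most $1/2$ in absolute value. For $0\le t\le1$, the laws $N(0,\frac\nu4(I_r+tuu^T))$ satisfy $\nu_0^2\le\frac34\nu^2$ and $\sigma_0^2\le(r+2)\nu^2/4\le\sigma^2$. Their covariances are $\nu t/8$-separated, and their divergence from the law with $t=0$ is at most $t^2/4$. Apply Fano's inequality with $t=c'\min(1,\sqrt{r/m})$ for a small constant $c'$. \qed

\medskip
For Remark~\ref{rem:gauss}, let $d=m$ be large. Under $P_0$, let $X=\pm e_a$ with probability $1/m$ for each $a\le m/2$. Obtain $P_a$ by raising the probability of $\pm e_a$ to $h/m$, where $h=\log m/(10\log\log m)$. Then $m\,\mathrm{KL}(P_a\|P_0)\le h\log h\le\frac1{10}\log m$. So under some $P_a$, the error is at least $(h-1)/(2m)$ with probability at least $1/2$. However, $G_\infty$ is diagonal and $\E\|G_\infty\|/\sqrt m\le C\sqrt{\log m}/m=o(h/m)$.

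\begin{thebibliography}{99}
\bibitem{AZ} P. Abdalla and N. Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. \emph{J. Eur. Math. Soc.} 28 (2026), 1809--1847.
\bibitem{ACHLZ} I. Aden-Ali, Y. Cherapanamjeri, M. M. H{\o}gsgaard, K. G. Larsen and N. Zhivotovskiy. Phase transitions in heavy-tailed mean estimation under $\ell_p$ norms. arXiv:2611.20176.
\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023), 419--487.
\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.
\bibitem{CG} O. Catoni and I. Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.
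\bibitem{DK} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.
\bibitem{GL} A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39 (2011).
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Lou} K. Lounici. High-dimensional covariance matrix estimation with missing observations. \emph{Bernoulli} 20 (2014), 1029--1058.
\bibitem{MZ} S. Mendelson and N. Zhivotovskiy. Robust covariance estimation under $L_4$--$L_2$ norm equivalence. \emph{Ann. Statist.} 48 (2020), 1648--1664.
\bibitem{M18} S. Minsker. Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. \emph{Ann. Statist.} 46 (2018).
\bibitem{MW17} S. Minsker and X. Wei. Estimation of the covariance structure of heavy-tailed distributions. arXiv preprint, August 2017.
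\bibitem{MW20} S. Minsker and X. Wei. Robust modifications of U-statistics and applications to covariance estimation problems. \emph{Bernoulli} 26 (2020).
\bibitem{OR} R. I. Oliveira and Z. F. Rico. Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. \emph{Ann. Statist.} 52 (2024), 1953--1977.
\bibitem{ORT} R. I. Oliveira, Z. F. Rico and P. Thompson. Robust dimension-free estimation of simple random tensors: optimal guarantees under heavy tails and adversarial contamination. arXiv:2609.00675.
\bibitem{Rud} M. Rudelson. Random vectors in the isotropic position. \emph{J. Funct. Anal.} 164 (1999), 60--72.
\bibitem{Tik} K. Tikhomirov. Sample covariance matrices of heavy-tailed distributions. \emph{Int. Math. Res. Not.} (2018).
\bibitem{Ty} D. E. Tyler. A distribution-free M-estimator of multivariate scatter. \emph{Ann. Statist.} 15 (1987), 234--251.
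\end{thebibliography}

\section{Supplement}\label{sec:supp}

\subsection{Proof of Theorem \ref{th:rad}}

Discard the zero vectors and rescale so that $s+\omega_p=1$.

\paragraph{The weights.}
For $A\subset\{1,\dots,N\}$, let $Q_A$ be the maximizer, over positive definite matrices $Q$, of
\[
\Phi_A(Q)=\sum_{i\in A}\log(y_i^TQy_i)+\log\det Q-\tr Q .
\]
This function is strictly concave and tends to $-\infty$ at the boundary and at infinity. Stationarity reads $\sum_{i\in A}y_iy_i^T/(y_i^TQ_Ay_i)+Q_A^{-1}=I$. Consequently,
\begin{equation}\label{eq:tyler}
\sum_{i\in A}\frac{y_iy_i^T}{y_i^TQ_Ay_i}\preceq I,\qquad Q_A\succeq I,\qquad\tr(Q_A-I)=\#A .
\end{equation}

Let $i\notin A$, $T=A\cup\{i\}$ and $t=y_i^TQ_Ty_i/y_i^TQ_Ay_i$. We claim that $t\le4$. Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $Q_A^{-1}Q_T$, so that $\lambda_1\ge t$. Use the optimality of $Q_T$, and then the stationarity of $Q_A$ together with the concavity of the first sum in $\Phi_A$. For $t\ge1$ this gives
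\[
\log t\ge\Phi_A(Q_A)-\Phi_A(Q_T)\ge\sum_a(\lambda_a-1-\log\lambda_a)\ge t-1-\log t,
\]
which forces $t\le4$.

Put $\pi(A,i)=\min(1,y_i^TQ_Ay_i)$. If $\#T\le p$, the claim and \eqref{eq:tyler} give
\begin{equation}\label{eq:schur1}
\sum_{i\in T}\frac{y_iy_i^T}{\pi(T\setminus\{i\},i)}\preceq\sum_{i\in T}y_iy_i^T+4\sum_{i\in T}\frac{y_iy_i^T}{y_i^TQ_Ty_i}\preceq5 .
\end{equation}

Next let $\#A\le p$, $b_i=\min(1,y_i^T(Q_A-I)y_i)$ and $B=\sum b_i^2$. If $B>p$, then $\sqrt{p/B}\,b$ is admissible in the definition of $\omega_p$. Diagonalizing $Q_A-I$ would then give
\[
\sqrt{pB}\le\sqrt{p/B}\sum_ib_i\,y_i^T(Q_A-I)y_i\le\omega_p\tr(Q_A-I)\le p,
\]
a contradiction. So $b$ itself is admissible. Since $\pi(A,i)\le|y_i|^2+b_i$,
\begin{equation}\label{eq:schur2}
\sum_i\pi(A,i)\,y_iy_i^T\preceq s^2+\omega_p\le1 .
\end{equation}

\paragraph{The moment bound.}
Let $M=\sum\xi_iy_iy_i^T$. Consider $\R^d$-valued polynomials $f=\sum_Af_A\prod_{i\in A}\xi_i$, with norm $\|f\|^2=\E|f|^2=\sum_A|f_A|^2$. If $f$ and $h$ have degree at most $p$, then
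\[
\E\ip h{Mf}=\sum_{\#A<p}\ \sum_{i\notin A}\Big(\ip{y_i}{f_A}\ip{y_i}{h_{A\cup\{i\}}}+\ip{y_i}{h_A}\ip{y_i}{f_{A\cup\{i\}}}\Big).
\]
By Cauchy--Schwarz, \eqref{eq:schur1} and \eqref{eq:schur2}, the first terms sum to at most
\[
\Big(\sum_{\#A<p}\sum_i\pi(A,i)\ip{y_i}{f_A}^2\Big)^{1/2}
\Big(\sum_{\#T\le p}\sum_{i\in T}\frac{\ip{y_i}{h_T}^2}{\pi(T\setminus\{i\},i)}\Big)^{1/2}\le\sqrt5\,\|f\|\|h\| .
\]
The same bound holds for the second terms. Thus $\|Mf\|^2\le20\|f\|^2$ whenever $f$ has degree at most $p-1$. Iterating,
\[
\E\tr M^{2p}=\sum_{a=1}^d\|M^pe_a\|^2\le20^{p-1}\sum_{a=1}^d\|Me_a\|^2=20^{p-1}\sum_i|y_i|^4 .
\]
For the last assertion of the theorem, take $p=\lceil\log2d\rceil$ and use $\sum|y_i|^4\le ds^2$ and $\omega_p\le\sqrt p\,s_*$. \qed

\subsection{A counting lemma}

For a finite family $T$ of vectors in the unit ball, let $\Gamma_T$ be its Gram matrix with the diagonal set to zero, and let $\Lambda(T)=\|\Gamma_T\|$. Then $\|\sum_{y\in T}yy^T\|\le1+\Lambda(T)$.

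For $0<a\le1$, call $T$ \emph{$a$-critical} if $\Lambda(T)>0$ and $\Lambda(A)\le(\#A/\#T)^a\Lambda(T)$ for all $A\subset T$. In any family with $\Lambda>0$, a nonempty subfamily that maximizes $\Lambda(T)/(\#T)^a$ is $a$-critical.

Let $\rho$ be a finite measure on the unit ball, and let $\mathcal C$ be a class of families of size $j$. The \emph{mass of $\mathcal C$ at $x$} is
\[
\frac1{(j-1)!}\,\rho^{\otimes(j-1)}\big\{(y_2,\dots,y_j):(x,y_2,\dots,y_j)\in\mathcal C\big\}.
\]

\begin{lemma}\label{lem:count}
Let $q\in\{2,4\}$, and suppose that $\int\ip yv^q\,d\rho(y)\le\theta$ for all $v$. For $j\ge2$, $\lambda>0$ and $|x|\le1$, the mass at $x$ of the $a$-critical families of size $j$ with $\Lambda\ge\lambda$ is at most
\[
\Big(\frac{C\,\theta\,j^{q/2-1}(1+\lambda)^{q/2}}{a^{2q}\lambda^q}\Big)^{j-1}.
\]
\end{lemma}

\begin{proof}
The idea is that in a critical family, the vectors already listed always have a large overlap with some of the remaining ones.

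Let $T=(y_1,\dots,y_j)$ be critical, with $y_1=x$ and $\Lambda=\Lambda(T)$. Let $z$ be a unit eigenvector of $\Gamma=\Gamma_T$ with eigenvalue $\pm\Lambda$, and let $z_A$ denote its restriction to a set $A$. For a partition of $T$ into nonempty sets $A$ and $B$, the eigenvalue equation gives $\ip{z_B}{\Gamma z_A}=\pm\Lambda|z_A|^2-\ip{z_A}{\Gamma z_A}$. Hence
\begin{equation}\label{eq:cut}
|\ip{z_B}{\Gamma z_A}|\ge\Lambda\big(1-(\#A/j)^a\big)|z_A|^2 ,
\end{equation}
and the same holds with $A$ and $B$ exchanged.

Take $B=\{i\}$. The left side of \eqref{eq:cut} is then $\Lambda z_i^2$, so $z_i^2\ge(a/j)(1-z_i^2)$, and therefore $z_i^2\ge a/(2j)$. Now let $\#A=l$. Apply \eqref{eq:cut} to the smaller of the two sets, and use $1-2^{-a}\ge a/2$. With $u_A=\sum_{i\in A}z_iy_i$, we obtain
\[
\Big|\sum_{i\notin A}z_i\ip{y_i}{u_A}\Big|\ge\frac{a^2\Lambda}4\cdot\frac{\min(l,j-l)}j .
\]
By Cauchy--Schwarz and the power mean inequality,
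\begin{equation}\label{eq:grow}
\sum_{i\notin A}\ip{y_i}{u_A}^q\ge j^{1-q/2}\Big(\frac{a^2\Lambda}4\cdot\frac{\min(l,j-l)}j\Big)^q .
\end{equation}

For arbitrary vectors $y_1,\dots,y_j$ in the unit ball and a unit vector $\zeta\in\R^j$, define
\[
F(y_1,\dots,y_j;\zeta)=\prod_{l=1}^{j-1}\frac{\ip{y_{l+1}}{\sum_{i\le l}\zeta_iy_i}^q}{(1+\Lambda(y_1,\dots,y_l))^{q/2}} .
\]
Let $\bar F$ be the average of $F$ over $\zeta$ in the unit sphere. We have $|\sum_{i\le l}\zeta_iy_i|^2\le1+\Lambda(y_1,\dots,y_l)$. Integrating out $y_j,\dots,y_2$ in this order therefore gives
\begin{equation}\label{eq:Fint}
\int\bar F(x,y_2,\dots,y_j)\,d\rho^{\otimes(j-1)}\le\theta^{j-1}.
\end{equation}

As a function of $\zeta$, $F$ is the square of a homogeneous polynomial of degree $q(j-1)/2$ in $j$ variables. These polynomials form a rotation-invariant space of dimension at most $8^{j-1}$. The reproducing kernel of that space on the sphere is constant on the diagonal, where it equals the dimension. Hence $F\le8^{j-1}\bar F$ pointwise.

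Return to the critical family $T$. Sum $F$ over the $(j-1)!$ orderings of $T$ that begin with $y_1$, taking for $\zeta$ the correspondingly ordered vector $z$. Apply \eqref{eq:grow} at each step, starting with the last. Since
\[
\prod_{l=1}^{j-1}\frac{\min(l,j-l)}j\ge\Big(\frac{(j-1)!}{j^{j-1}}\Big)^2\ge e^{-2(j-1)},
\]
we get
\[
\sum_{\text{orderings}}\bar F\ge\Big(\frac{j^{1-q/2}}8\Big(\frac{a^2}{4e^2}\Big)^q\frac{\Lambda^q}{(1+\Lambda)^{q/2}}\Big)^{j-1}.
\]
The right side increases with $\Lambda$. By \eqref{eq:Fint}, the left side has integral at most $(j-1)!\,\theta^{j-1}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cores}}\label{sec:cores}

Call $y$ \emph{large} if $|y|^2>1/k$. Let $\rho$ be $2n$ times the law of $Y$, restricted to the large vectors. By \eqref{eq:Y}, its total mass $\|\rho\|$ is at most $2k^2e^k$, and for $|x|\le1$,
\begin{equation}\label{eq:rho}
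\int\ip yv^2d\rho\le2k,\qquad\int\ip yv^4d\rho\le\frac2k,\qquad
\rho\{y:|\ip xy|>\gamma\}\le\frac2{k\gamma^4}.
\end{equation}
The expected number of ordered $j$-tuples of distinct large sample points that lie in a given set is at most the $\rho^{\otimes j}$-measure of that set. All first-moment bounds below use this fact.

Call a pair $y,y'$ \emph{heavy} if $|\ip y{y'}|>k^{-1/8}$. Let $K\ge21$ be an absolute constant chosen below. A \emph{core} is a family of large vectors of one of two types.
\begin{enumerate}
\item[I.] It has exactly $20$ members, and its graph of heavy pairs is connected.
\item[II.] It has $j\le k$ members and no heavy pair, it is $\frac18$-critical, and $\Lambda\ge K(j/k)^{1/8}$.
\end{enumerate}

\paragraph{Proof of (a).}
Consider at most $k$ large vectors that contain no core. Each component of their heavy graph has at most $19$ vertices. So they can be split into $19$ classes with no heavy pair inside a class. Each class has $\Lambda\le K$, since otherwise a subfamily maximizing $\Lambda(T)/(\#T)^{1/8}$ would be a core of type II. Any $k$ vectors that are not large contribute at most $1$. Thus (a) holds with $K_0=19(K+1)+1$.

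\paragraph{Cores are rare.}
Let $p_j(x)$ be the mass at $x$ of the cores of size $j$. Summing over spanning trees and using \eqref{eq:rho}, we see that type I has mass at most $C(k^{-1/2})^{19}$.

For type II we have $\Lambda\le jk^{-1/8}$, which forces $j\ge K\ge21$. Apply Lemma~\ref{lem:count} with $q=4$, $\theta=2/k$, $a=1/8$ and $\lambda=K(j/k)^{1/8}\le K$. It bounds the mass by $(CK^{-2}\sqrt{j/k})^{j-1}$. Fix $K$ so that $CK^{-2}\le e^{-3}$. The mass is then at most $e^{-2j}(j/k)^{10}$.

Consequently, for $k\ge k_0$,
\begin{equation}\label{eq:rare}
\sum_je^jp_j(x)\le k^{-9}\qquad\text{for all }|x|\le1 .
\end{equation}
In particular, $\E S(U)\preceq k^{-9}\int yy^Td\rho\preceq1$, which proves (c).

\paragraph{Two size bounds.}
Call two disjoint cores \emph{adjacent} if they contain vectors $y$ and $y'$, respectively, with $|\ip y{y'}|>k^{-2}$. Let $H$ be the largest number of points in a connected family of pairwise disjoint cores of the sample, or $0$ if there is no core.

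A connected family of $r$ cores can be described by a rooted plane tree with $r$ vertices, and there are at most $4^r$ such trees. Each core has a marked point. For each core other than the root, we choose one of the at most $k$ points of its parent. Its marked point then lies in a set determined by that choice, of $\rho$-measure at most $2k^7$ by \eqref{eq:rho}. Integrating from the leaves with \eqref{eq:rare} gives
\[
\E e^H\le1+\|\rho\|\,k^{-9}\sum_{r\ge1}4^r\big(k\cdot2k^7\cdot k^{-9}\big)^{r-1}\le1+e^k .
\]

Next consider the $\frac1k$-critical families with $\Lambda\ge1/k$ whose members belong to distinct, pairwise disjoint cores. Let $G$ be the largest size of such a family in the sample, or $0$ if there is none. Apply Lemma~\ref{lem:count} with $q=2$, $\theta=2k$ and $a=\lambda=1/k$. By \eqref{eq:rare}, attaching a core to each of the $j$ members costs a factor $k^{-9j}$. Hence
\[
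\E e^G\le1+\|\rho\|\sum_{j\ge2}e^jk^{-9j}(Ck^7)^{j-1}\le1+e^k .
\]

It follows that $\|H\|_{6k}+\|G\|_{6k}\le Ck$. The number $N$ of large sample points is binomial with mean $\|\rho\|\le2k^2e^k$, so also $\|N^{1/k}\|_{6k}\le C$.

\paragraph{Proof of (b).}
Take a family of disjoint cores. Let $J_1,J_2,\dots$ be the point sets of its connected components, so that $\#J_r\le H$. Let $w$ be tame and supported on their union.

The norm of $S(w)$ equals that of the matrix with entries $\sqrt{w_iw_l}\,\ip{Y_i}{Y_l}$. By tameness, the diagonal blocks $J_r\times J_r$ have norm at most $K_0(1+H/k)$. The rest of the matrix has norm at most $\|\Gamma'\|$, where $\Gamma'$ is the unweighted Gram matrix of $\bigcup J_r$ with the diagonal blocks set to zero.

Form a transversal $\tau$ by choosing one point from each $J_r$, uniformly and independently. Given a unit vector $z$, put $z_i'=(\#J_r)z_i$ for the point $i$ chosen from $J_r$. Averaging over $\tau$,
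\[
\E_\tau\ip{z'}{\Gamma_\tau z'}=\ip z{\Gamma'z},\qquad\E_\tau|z'|^2\le H .
\]
Therefore $\|\Gamma'\|\le H\max_\tau\Lambda(\tau)$.

Fix a transversal $\tau$, and let $T\subset\tau$ maximize $\Lambda(T)/(\#T)^{1/k}$. Then $\Lambda(\tau)\le N^{1/k}\Lambda(T)$. Either $\Lambda(T)<1/k$, or $T$ is one of the families in the definition of $G$. In the latter case $\#T\le G$. All entries of $\Gamma_T$ are at most $k^{-2}$ in absolute value, because its points lie in different components, so $\Lambda(T)\le G/k^2$. Altogether,
\[
\|S(w)\|\le\Delta:=K_0\Big(1+\frac Hk\Big)+N^{1/k}\,\frac Hk\Big(1+\frac Gk\Big).
\]
H\"older's inequality gives $\|\Delta\|_{2k}\le C$. \qed

\end{document}
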